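\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cd}{\operatorname{cd}}
\newcommand{\F}{\mathbb F}

\title{The two-edge path with adjacent roots is not inherent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, Bonamy, Defrain, Hatzel, and Thiebaut showed that a graph with an induced path of a given order always has an avoidable one of that order.
Gurvich, Krnc, Milani\v{c}, and Vyalyi extended avoidability to graphs with two roots, and called a two-rooted graph inherent if the analogous statement holds for it.
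They conjectured that the two-edge path rooted at an endpoint and at its middle vertex is inherent.
We disprove this conjecture by an explicit construction, and we show that every graph is an induced subgraph of a counterexample.
We also prove a determinant criterion for non-inherence of two-rooted trees.
It applies to a positive proportion of all paths rooted at an endpoint and at one further vertex, and it settles six more small cases that were left open.
No computer search is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

An induced path is \emph{avoidable} if, however it is prolonged by one vertex at each end to an induced path, the result lies on an induced cycle.
The notion goes back to Dirac's theorem on simplicial vertices of chordal graphs~\cite{Dirac}.
That theorem was carried over to all graphs by Ohtsuki, Cheung, and Fujisawa~\cite{OCF}, and to longer paths by Chv\'atal, Rusu, and Sritharan~\cite{CRS}.
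Beisegel, Chudnovsky, Gurvich, Milani\v{c}, and Servatius~\cite{BCGMS} conjectured a common generalization, which was proved by Bonamy, Defrain, Hatzel, and Thiebaut and later strengthened in~\cite{Shifting}.

\begin{thm}[Bonamy et al.~\cite{BDHT}]\label{th:bonamy}
For every $k\ge 1$, a graph that has an induced $k$-vertex path has an avoidable induced $k$-vertex path.
\end{thm}

Bonamy et al.\ asked whether structures other than paths behave in this way.
To make the question precise, Gurvich, Krnc, Milani\v{c}, and Vyalyi~\cite{GKMV} let two chosen vertices of an arbitrary graph, the \emph{roots}, play the part of the ends of the path.
They called a two-rooted graph \emph{inherent} if the analogue of Theorem~\ref{th:bonamy} holds for it.
They showed that many two-rooted graphs are not inherent, and proposed one candidate for a new connected example.

\begin{conjecture}[Gurvich et al.~\cite{GKMV}]\label{conj:main}
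The path $(s,t,v)$ with roots $s$ and $t$ is inherent.
Equivalently, every graph $G$ with an induced three-vertex path has an induced path $P=(s,t,v)$ with the following property.
Whenever $x$ is attached to $P$ only at $s$, $y$ is attached to $P$ only at $t$, and $x,y$ are non-adjacent, some $x,y$-path has all its internal vertices outside $N[P]$.
\end{conjecture}

There was a fair amount of evidence for this conjecture.
It was proved in~\cite{GKMV} for subcubic graphs and for graphs with no induced $C_5+K_1$.
For $P_5$-free graphs it follows from the structural theorem that Chudnovsky, Norin, Seymour, and Turcotte~\cite{CNST} used to show that connected $P_5$-free graphs have cop number at most two.
Its analogue for subgraphs that need not be induced was proved very recently in~\cite{NNI}, where the induced case is still listed as unsettled.

In this paper we show that Conjecture~\ref{conj:main} is false.

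\subsection{Our approach}

We must equip every induced path $P=(s,t,v)$ with a pair $x,y$ that is separated by $N[P]$.
Our graphs consist of many small \emph{cells} attached to a central \emph{hub}, and they combine two known ideas.

The first idea handles paths inside a cell.
As noted in~\cite{CNST}, if the complement of a graph is triangle-free and has diameter two, then every induced path $(s,t,v)$ can be prolonged at $s$ by a vertex $x$.
In such a graph every induced three-vertex path is dominating, so $x$ is a dead end.
These graphs have no room for $y$, and we supply it from the hub.

The second idea handles paths that leave a cell.
If $v$ has a non-adjacent twin, this twin is a dead end and can serve as $y$.
This device is used in~\cite{GKMV} for other two-rooted trees.
It fails for the two-edge path, because $s$ and $v$ may themselves be twins, and then $x$ does not exist.

Our new step is to let each idea repair the other.
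Every hub vertex has near-twins, and the only vertices that tell them apart lie in further cells.
These cells are attached so that, once a path contains the hub vertex and a common neighbor of its near-twins, they are cut off from the rest of the graph.
The new cells need hub vertices in turn, but they can reuse the existing ones, so the construction closes up after one round.

\subsection{Avoidability and inherence of two-rooted graphs}

We follow~\cite{GKMV}.
A \emph{two-rooted graph} $(H,s,t)$ is a graph $H$ with two vertices $s$ and $t$, possibly equal.
A \emph{copy} of it in a graph $G$ is its image under an isomorphism from $H$ onto an induced subgraph of $G$.
We use the same letters for a two-rooted graph and for its copy.

An \emph{extension} of a copy $(H,s,t)$ is a pair $(x,y)$ of distinct non-adjacent vertices of $G-V(H)$ such that $s$ is the only neighbor of $x$ in $H$, and $t$ is the only neighbor of $y$ in $H$.
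The extension is \emph{closable} if $G$ has an $x,y$-path with no internal vertex in $N[V(H)]$.

\begin{defn}
A copy is \emph{avoidable} if each of its extensions is closable.
A graph $G$ \emph{confines} $(H,s,t)$ if it contains a copy of $(H,s,t)$ and none of these copies is avoidable.
A two-rooted graph is \emph{inherent} if no finite graph confines it.
\end{defn}

\subsection{Results}

Our main result refutes Conjecture~\ref{conj:main}.

\begin{thm}\label{th:main}
The path $(s,t,v)$ with roots $s$ and $t$ is not inherent.
Moreover, every graph is an induced subgraph of a connected graph that confines it.
\end{thm}

Together with the results of~\cite{GKMV}, this completes the classification up to four vertices.

\begin{cor}\label{cor:four}
A connected two-rooted graph with at most four vertices is inherent if and only if it is a path rooted at its endpoints.
\end{cor}

Our second result concerns larger trees.
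For a forest $T$ with adjacency matrix $A_T$, let $\cd(T)=\det(2I-A_T)$ be its \emph{Cartan determinant}.

\begin{thm}\label{th:cartan}
Let $(H,s,t)$ be a two-rooted tree, and let $K$ be a component of $H-t$ that does not contain $s$.
If some $p\in\{2,3\}$ divides $\cd(K)$ but not $\cd(H)$, then $(H,s,t)$ is not inherent.
\end{thm}

Consider a path $(v_0,\dots,v_\ell)$ with roots $v_0$ and $v_j$, where $0\le j<\ell$.
Non-inherence was shown in~\cite{GKMV} for $j=0$, for $j=\ell-1\ge 2$, and for three further pairs $(j,\ell)$.
The next corollary covers an asymptotic proportion $5/12$ of all pairs.

\begin{cor}\label{cor:paths}
Let $0\le j<\ell$.
If some $p\in\{2,3\}$ divides $\ell-j+1$ but not $j+1$, then the path $(v_0,\dots,v_\ell)$ with roots $v_0$ and $v_j$ is not inherent.
\end{cor}

Theorem~\ref{th:cartan} also settles six of the thirteen two-rooted trees of order six or seven that are listed as open in~\cite{GKMV}; see Section~\ref{sec:small}.
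We do not obtain a classification of all inherent two-rooted graphs.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and gives a test for non-closability.
In Section~\ref{sec:cells} we describe the construction and prove Theorem~\ref{th:main} and Corollary~\ref{cor:four}.
Section~\ref{sec:orth}, which is independent of Section~\ref{sec:cells}, contains the proof of Theorem~\ref{th:cartan} and its applications.
Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected.
For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$.
We identify an induced subgraph with its vertex set, and we write $P_k$ for the $k$-vertex path.

For an induced path $P=(s,t,v)$ with roots $s$ and $t$, a pair $(x,y)$ is an extension exactly when
\begin{itemize}
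\item $x$ is adjacent to $s$, and to neither $t$ nor $v$; and
\item $y\ne v$, and $y$ is adjacent to $t$, and to none of $s,v,x$.
\end{itemize}

\begin{lem}\label{lm:sep}
Let $(x,y)$ be an extension of a copy $(H,s,t)$ in $G$, and let $X\subseteq V(G)$ satisfy $N(X)\subseteq N[H]$.
If one of $x,y$ belongs to $X$ and the other has no neighbor in $X\setminus N[H]$, then $(x,y)$ is not closable.
\end{lem}

\begin{proof}
Suppose that an $x,y$-path has no internal vertex in $N[H]$.
It has at least one internal vertex, since $x$ and $y$ are non-adjacent.
Traverse it from an end that lies in $X$.
No internal vertex belongs to $N(X)$, so all of them lie in $X\setminus N[H]$.
The last one is a neighbor of the other end, a contradiction.
\end{proof}

\section{The method of cells and hubs}\label{sec:cells}

\subsection{The cell}

Let $F$ be the Clebsch graph.
Its vertex set is $\F_2^4$, and two vectors are adjacent if their sum is one of
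\[
e_1,\quad e_2,\quad e_3,\quad e_4,\quad e_1+e_2+e_3+e_4.
\]
The ten pairwise sums of these five vectors are precisely the ten remaining non-zero vectors.
Hence $F$ is $5$-regular and triangle-free, and any two distinct non-adjacent vertices have exactly two common neighbors.
In particular, every two-edge path of $F$ lies on a unique $4$-cycle.
We call the vertex set of a $4$-cycle of $F$ a \emph{square}, and denote the set of squares by $\mathcal Q$.
There are $16\cdot 10/4=40$ squares.

Let $A$ be the complement of $F$, and fix a vertex $r$ of $A$.
The graph $A$ has no three pairwise non-adjacent vertices, and every square induces two disjoint edges in $A$.

\begin{lem}\label{lm:cell}
The following statements hold in $A$.
\begin{enumerate}[(a)]
\item Every induced three-vertex path is dominating and is not contained in any square.
\item For every induced path $(s,t,v)$ there are a vertex $x\ne r$ and a square $Q$ such that $(x,s,t,v)$ is an induced path, $\{x,s,v\}\subseteq Q$, and $t\notin Q$.
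\item For every edge $wz$, the vertex $w$ has a neighbor outside $N[z]$.
\item For any two distinct vertices $w$ and $z$, some square contains $z$ but not $w$.
\item For every square $Q$, each vertex outside $Q\setminus\{r\}$ has a neighbor in $Q\setminus\{r\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An undominated vertex and the two ends of the path would be pairwise non-adjacent.
The second claim holds because a square induces two disjoint edges.

(b) The vertices $t$ and $v$ are non-adjacent in $F$, so they have two common $F$-neighbors.
Let $x$ be one that differs from $r$.
Then $x\ne s$, because $s$ is not an $F$-neighbor of $t$.
Both $x$ and $s$ are $F$-neighbors of $v$, so they are adjacent in $A$.
Thus $(x,s,t,v)$ is an induced path of $A$.
Let $Q$ be the square containing the path $(x,v,s)$ of $F$.
Then $t\notin Q$ by~(a).

(c) Only two of the five $F$-neighbors of $z$ are $F$-neighbors of $w$.
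Any of the other three will do.

(d) Take two disjoint pairs of $F$-neighbors of $z$.
Each pair lies in a square together with $z$.
The fourth vertex of such a square is non-adjacent to $z$ in $F$, and the pair consists of its two common $F$-neighbors with $z$.
So the two squares meet only in $z$, and one of them misses $w$.

(e) The set $Q\setminus\{r\}$ contains the two ends of an edge of $F$, and no vertex is an $F$-neighbor of both.
\end{proof}

\subsection{The construction}

Let $B$ be a non-null graph with minimum degree at least $4$.
We define a graph $G(B)$ in two steps.

\medskip\noindent\textbf{The hub.}
The \emph{hub vertices} are the triples $(b,Q,i)$ with $b\in V(B)$, $Q\in\mathcal Q$, and $i\in\{1,\dots,5\}$.
The \emph{layer} $S_b$ is the set of hub vertices with first coordinate $b$.
A vertex of $S_a$ and a vertex of $S_b$ are adjacent if and only if $ab\in E(B)$.
In particular, every layer is an independent set.
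The five hub vertices with the same $b$ and $Q$ form a \emph{family}, and distinct members of a family are \emph{siblings}.

\medskip\noindent\textbf{The cells.}
For every $a\in V(B)$, every unordered pair $\{u,u'\}$ of siblings in $S_a$, and every neighbor $b$ of $a$ in $B$, add a new copy $D=D(\{u,u'\},b)$ of $A$, called a \emph{cell}.
When working in a cell, we use the names of the vertices and squares of $A$ for their copies.
The cell is attached to the hub as follows.
\begin{itemize}
\item The vertices $u$ and $u'$ are the \emph{owners} of $D$.
Each of them has exactly one neighbor in $D$, namely $r$, which we call the \emph{gate} of $D$.
\item The vertices of $S_b$ are the \emph{guards} of $D$.
The guard $(b,Q,i)$ is adjacent to exactly those vertices of $D$ that are not in $Q$.
\end{itemize}
There are no other edges.
In particular, there are no edges between different cells.

For $B=K_5$ there are $1000$ hub vertices and $8000$ cells, so $G(K_5)$ has $129\,000$ vertices.
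The parameters are chosen to keep the proof short rather than the graph small.

The next two statements are immediate from the construction.

\begin{observation}\label{obs:boundary}
For a cell $D$, the set $N(D)$ consists of the owners and the guards of $D$.
Every owner of $D$ is adjacent to every guard of $D$, and no vertex is both an owner and a guard of $D$.
\end{observation}

\begin{observation}\label{obs:twins}
Every neighbor of a hub vertex $u$ either is the gate of a cell owned by $u$, or is adjacent to the whole family of $u$.
\end{observation}

Observation~\ref{obs:boundary} gives two situations in which a path cuts off a cell.

\begin{lem}\label{lm:cut}
Let $P$ be a set of vertices that contains an owner $u$ of a cell $D$.
If $P$ also contains the gate of $D$, or a vertex adjacent to the whole family of $u$, then $N(D)\subseteq N[P]$.
\end{lem}

\begin{proof}
The guards of $D$ are adjacent to $u$.
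Both owners are adjacent to the second vertex named in the statement.
\end{proof}

Finally, every hub vertex owns enough cells to keep away from any three vertices.

\begin{lem}\label{lm:free}
Let $u$ be a hub vertex, and let $W$ be a set of at most three vertices different from $u$.
Then $u$ owns a cell $D$ with $N[D]\cap W=\varnothing$.
\end{lem}

\begin{proof}
Let $u\in S_a$.
Arrange the cells $D(\{u,u'\},b)$ in an array whose rows are indexed by the four siblings $u'$ of $u$ and whose columns are indexed by the neighbors $b$ of $a$ in $B$.
There are at least four columns.
A vertex $w\neq u$ belongs to $N[D(\{u,u'\},b)]$ only if $w$ lies in this cell, or $w=u'$, or $w\in S_b$.
So the cells excluded by $w$ all lie in one row or all lie in one column.
Three rows or columns do not cover the array.
\end{proof}

We say that the cell in Lemma~\ref{lm:free} is \emph{far from} $W$.
Its gate is adjacent to $u$, and is neither equal nor adjacent to any vertex of $W$.

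\subsection{Proof of Theorem~\ref{th:main}}

The theorem will follow from the next statement.

\begin{thm}\label{th:GB}
In $G(B)$, every induced path $P=(s,t,v)$ with roots $s$ and $t$ has an extension that is not closable.
\end{thm}

\begin{proof}
We distinguish three cases, according to the positions of the roots.
In each of them we choose an extension $(x,y)$ and apply Lemma~\ref{lm:sep} to a suitable set $X$.

\medskip\noindent\textbf{Case 1: $s$ is a hub vertex.}

By Observation~\ref{obs:twins}, one of the following two subcases occurs.

\smallskip\noindent\emph{Case 1a: $t$ is the gate of a cell $D$ owned by $s$.}
The vertex $v$ is not a guard of $D$, because it is non-adjacent to $s$.
So $v\in D$, or $v$ is the other owner of $D$.
If $v\in D$, use Lemma~\ref{lm:cell}(c) to choose a neighbor $y\in D$ of $t$ outside $N[v]$.
Otherwise, let $y$ be any neighbor of $t$ in $D$.
As $y$ is not the gate, it is adjacent to neither owner.
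Thus $y$ is non-adjacent to $s$ and $v$ in both situations.

Let $x$ be the gate of a cell that is owned by $s$ and is far from $\{t,v,y\}$.
Then $(x,y)$ is an extension.
We have $N(D)\subseteq N[P]$ by Lemma~\ref{lm:cut}, and $x$ has no neighbor in $D$ because it lies in another cell.
Apply Lemma~\ref{lm:sep} with $X=D$.

\smallskip\noindent\emph{Case 1b: $t$ is adjacent to the whole family of $s$.}
We first find a neighbor $y\ne v$ of $t$, different from $s$, that is non-adjacent to $s$ and $v$.
\begin{itemize}
\item If $t$ is a hub vertex, let $y$ be the gate of a cell that is owned by $t$ and is far from $\{s,v\}$.
\item If $t$ lies in a cell $D$, then the members of the family of $s$ are guards of $D$.
Let $y$ be a sibling of $s$ different from $v$.
It is adjacent to $t$ and not to $s$.
Being a neighbor of $t$, the vertex $v$ lies in $D$ or in the hub, so it is not the gate of a cell owned by $y$.
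If $v$ were adjacent to $y$, it would be adjacent to $s$ by Observation~\ref{obs:twins}.
Hence $v$ is non-adjacent to $y$.
\end{itemize}
Now let $x$ be the gate of a cell $D'$ that is owned by $s$ and is far from $\{t,v,y\}$.
Then $(x,y)$ is an extension.
We have $N(D')\subseteq N[P]$ by Lemma~\ref{lm:cut}, and $y$ has no neighbor in $D'$.
Apply Lemma~\ref{lm:sep} with $X=D'$.

\medskip\noindent\textbf{Case 2: $s$ lies in a cell $D$ and $t$ is a hub vertex.}

Let $S_b$ be the set of guards of $D$.
We first find a neighbor $x$ of $s$ that is non-adjacent to $t$ and $v$.
\begin{itemize}
\item Suppose that $v\in D$.
Then $t$ has two neighbors in $D$, so $t\in S_b$.
By Lemma~\ref{lm:cell}(d), some square $Q$ contains $v$ but not $s$.
Let $x=(b,Q,1)$.
It is adjacent to $s$ and not to $v$, and it is non-adjacent to $t$ because $S_b$ is independent.
\item Suppose that $v\notin D$.
Since $t$ and $v$ are adjacent, at most one of them belongs to $S_b$.
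If one does, let $Q$ be its square; otherwise let $Q$ be any square.
If $t$ is a guard of $D$ then $s\notin Q$, and if $t$ is an owner of $D$ then $s=r$.
In both situations $s\notin Q\setminus\{r\}$.
By Lemma~\ref{lm:cell}(e), $s$ has a neighbor $x\in Q\setminus\{r\}$ in $D$.
The only neighbors of $x$ outside $D$ are the guards whose square misses $x$.
Hence $x$ is non-adjacent to $t$ and $v$.
\end{itemize}
Let $y$ be the gate of a cell $D'$ that is owned by $t$ and is far from $\{s,v,x\}$.
Then $(x,y)$ is an extension.

If $t$ is a guard of $D$, then $s$ is adjacent to the whole family of $t$.
So $N(D')\subseteq N[P]$ by Lemma~\ref{lm:cut}, and $x$ has no neighbor in $D'$.
Apply Lemma~\ref{lm:sep} with $X=D'$.

If $t$ is an owner of $D$, then $s$ is the gate of $D$, and $N(D)\subseteq N[P]$ by Lemma~\ref{lm:cut}.
Here $v\notin D$, so $x$ was chosen in $D$.
The vertex $y$ lies in another cell and has no neighbor in $D$.
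Apply Lemma~\ref{lm:sep} with $X=D$.

\medskip\noindent\textbf{Case 3: neither $s$ nor $t$ is a hub vertex.}

Then $s$ and $t$ lie in the same cell $D$.
Let $S_b$ be the set of guards of $D$.
The vertex $v$ lies in $D$, or is an owner of $D$, or is a guard of $D$.

\smallskip\noindent\emph{Case 3a: $v\in D$.}
Take $x\in D$ and $Q$ as in Lemma~\ref{lm:cell}(b), and let $y=(b,Q,1)$.
Then $y$ is adjacent to $t$ and to none of $s,v,x$, so $(x,y)$ is an extension.
Since $x$ is not the gate, $N(x)\subseteq D\cup S_b$.
By Lemma~\ref{lm:cell}(a), we have $D\subseteq N[P]$, and every guard has a neighbor in $P$ because its square does not contain $P$.
Apply Lemma~\ref{lm:sep} with $X=\{x\}$.

\smallskip\noindent\emph{Case 3b: $v$ is an owner of $D$.}
Then $t$ is the gate.
Let $y$ be the other owner of $D$.
By Lemma~\ref{lm:cell}(c), $s$ has a neighbor $x\in D$ outside $N[t]$.
Neither $s$ nor $x$ is the gate, so both are non-adjacent to $v$ and $y$.
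The siblings $v$ and $y$ are non-adjacent as well.
Thus $(x,y)$ is an extension.
We have $N(D)\subseteq N[P]$ by Lemma~\ref{lm:cut}, and the only neighbor of $y$ in $D$ is $t$.
Apply Lemma~\ref{lm:sep} with $X=D$.

\smallskip\noindent\emph{Case 3c: $v=(b,Q,i)$ is a guard of $D$.}
Then $s\in Q$ and $t\notin Q$.
Let $y$ be a sibling of $v$.
By Lemma~\ref{lm:cell}(d), some square $Q'$ contains $t$ but not $s$; note that $Q'\neq Q$.
Let $x=(b,Q',1)$.
Then $x$ is adjacent to $s$ and not to $t$, while $y$ is adjacent to $t$ and not to $s$.
The vertices $v,x,y$ lie in the independent set $S_b$.
Thus $(x,y)$ is an extension.

Let $X$ consist of $y$ and all the cells owned by $y$.
Every neighbor of $y$ outside $X$ is adjacent to $v$, by Observation~\ref{obs:twins}.
Now consider a cell owned by $y$.
Its other owner belongs to the family of $v$ and is therefore adjacent to $t$.
Its guards form a layer $S_c$ with $bc\in E(B)$ and are therefore adjacent to $v$.
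Hence $N(X)\subseteq N[P]$.

The vertex $x$ is not an owner of such a cell, since $Q'\ne Q$, and it is not a guard of one, since $x\in S_b$.
It is also non-adjacent to $y$.
So $x$ has no neighbor in $X$, and Lemma~\ref{lm:sep} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given a graph $J$, let $B$ be obtained from $J$ by adding five vertices, each adjacent to all other vertices.
Then $B$ is connected and has minimum degree at least $4$, and $G(B)$ is connected.
One hub vertex from each layer gives an induced copy of $B$ in $G(B)$, and hence one of $J$.
Every cell contains an induced three-vertex path.
By Theorem~\ref{th:GB}, the graph $G(B)$ confines the path $(s,t,v)$ with roots $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Paths rooted at their endpoints are inherent by Theorem~\ref{th:bonamy}.
For the converse we use three results of~\cite{GKMV}.
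First, up to exchanging the roots, a connected inherent two-rooted graph $(H,s,t)$ is either a path with endpoint $s$, or a tree of maximum degree $3$ in which $s$ is a leaf and either $t=s$ or $t$ has degree $2$.
Second, the claw with both roots at the same leaf is not inherent.
Third, the path $(v_0,\dots,v_\ell)$ with roots $v_0$ and $v_j$ is not inherent if $j=0<\ell$, or if $\ell=3$ and $j\in\{1,2\}$.
On at most four vertices, this leaves only the paths rooted at their endpoints and the path with $(j,\ell)=(1,2)$.
The latter is excluded by Theorem~\ref{th:main}.
\end{proof}

\section{Confinement by orthogonality}\label{sec:orth}

The confining graphs of this section are non-orthogonality graphs of bilinear forms over $\F_2$ and $\F_3$.
These graphs are classical; see, for instance,~\cite{BvM}.
They are useful here because, over these two fields, an induced copy of a tree determines its Gram matrix up to the signs of the vectors.

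We use Witt's theorem~\cite[Chapter~IV, \S1]{Serre}: if a finite-dimensional space over a field of characteristic other than $2$ carries a non-degenerate symmetric bilinear form, then every isometry between two subspaces extends to an isometry of the whole space.

\subsection{Proof of Theorem~\ref{th:cartan}}

Let $E$ be the vector space over $\F_p$ with basis $V(H)$, equipped with the symmetric bilinear form whose Gram matrix is $M=2I-A_H$.
The form is non-degenerate because $p\nmid\cd(H)$.
For $w\in V(H)$, let $w^*\in E$ be the vector with $\langle w^*,w\rangle=1$ that is orthogonal to all other vertices of $H$.

\begin{lem}\label{lm:dual}
We have $\langle t^*,s^*\rangle=\langle t^*,t^*\rangle=0$.
\end{lem}

\begin{proof}
Since $p\mid\cd(K)$, the span of $V(K)$ contains a non-zero vector $k$ that is orthogonal to all vertices of $K$.
The only vertex of $H$ outside $K$ with a neighbor in $K$ is $t$.
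Hence $k$ is orthogonal to all vertices of $H-t$, and so it is a non-zero multiple of $t^*$.
Thus $t^*$ lies in the span of $V(K)$.
Neither $s$ nor $t$ belongs to $K$, so $s^*$ and $t^*$ are both orthogonal to this span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cartan}]
\emph{Suppose that $p=2$.}
Let $U$ be a two-dimensional space with the zero form and with basis $w_s,w_t$.
Let $G$ be the graph whose vertices are the vectors of the orthogonal sum $E\oplus U$, two of them being adjacent if they are not orthogonal.
The form is alternating, so $G$ has no loops, and the basis of $E$ induces a copy of $H$.

Any copy of $(H,s,t)$ in $G$ has Gram matrix $M$.
So it is a basis of a non-degenerate subspace $E'$ that is isometric to $E$, and the orthogonal complement of $E'$ is $U$.
Define $s^*,t^*\in E'$ with respect to this basis, and put
\[
x=s^*+w_s,\qquad y=t^*+w_t .
\]
These vectors are distinct and lie outside $E'$, and they are orthogonal by Lemma~\ref{lm:dual}.
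So $(x,y)$ is an extension of the copy.
A vertex outside the closed neighborhood of the copy lies in $U$ and is therefore isolated in $G$.
Hence $(x,y)$ is not closable, and $G$ confines $(H,s,t)$.

\medskip
\emph{Suppose that $p=3$.}
Put $\sigma=2-\langle s^*,s^*\rangle$.
If $\sigma\ne0$, let $U$ have an orthogonal basis $w_s,w_t$ with $\langle w_s,w_s\rangle=\sigma$ and $\langle w_t,w_t\rangle=2$.
If $\sigma=0$, let $U$ be spanned by a single vector $w_t$ with $\langle w_t,w_t\rangle=2$, and put $w_s=0$.
The orthogonal sum $E\oplus U$ is non-degenerate.
Let $G$ be the graph whose vertices are the pairs $\pm w$ with $w\in E\oplus U$ and $\langle w,w\rangle=2$, two distinct pairs being adjacent if they are not orthogonal.
The basis of $E$ induces a copy of $H$, which we call standard.

Consider any copy of $(H,s,t)$ in $G$.
The inner products along its edges are $\pm1$.
Since $H$ is a tree, we can choose the signs of the vectors so that all these products equal $-1$.
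The Gram matrix is then $M$.
By Witt's theorem, an automorphism of $G$ maps the standard copy to the given one and respects the roots.
It therefore suffices to treat the standard copy.

Again put $x=s^*+w_s$ and $y=t^*+w_t$.
By Lemma~\ref{lm:dual} and the choice of $\sigma$,
\[
\langle x,x\rangle=\langle y,y\rangle=2,\qquad \langle x,y\rangle=0 .
\]
So $x$ and $y$ represent distinct non-adjacent vertices of $G$.
Among the vertices of $H$, the vector $x$ is non-orthogonal only to $s$, and $y$ only to $t$.
Each vertex of $H$, on the other hand, is non-orthogonal both to itself and to a neighbor.
Hence neither $x$ nor $y$ is a vertex of $H$, and $(x,y)$ is an extension.

A vertex of $G$ outside $N[H]$ lies in $U$.
If $w_s\neq 0$, then each of the vectors $\pm w_s\pm w_t$ has inner product $\sigma+2\ne2$ with itself, and so is not a vertex.
Thus the only possible vertices outside $N[H]$ are $\pm w_s$ and $\pm w_t$, and they are non-adjacent.
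Since $x$ is orthogonal to $w_t$ and $y$ is orthogonal to $w_s$, no path from $x$ to $y$ has all its internal vertices among them.
Hence $(x,y)$ is not closable, and $G$ confines $(H,s,t)$.
\end{proof}

\subsection{Paths and small combs}\label{sec:small}

The Cartan determinant is multiplicative over components.
If $w$ is a leaf of $T$ with neighbor $z$, then expanding the determinant gives
\begin{equation}\label{eq:leaf}
\cd(T)=2\cd(T-w)-\cd(T-w-z).
\end{equation}
In particular, $\cd(P_k)=k+1$.

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Take $K=(v_{j+1},\dots,v_\ell)$.
Then $\cd(K)=\ell-j+1$ and $\cd(H)=\ell+2=\cd(K)+(j+1)$, so Theorem~\ref{th:cartan} applies.
\end{proof}

The condition of the corollary holds for a proportion $1/4$ of the pairs $(j,\ell)$ when $p=2$, and for a proportion $2/9$ when $p=3$.
The two conditions are independent, and together they give $1/4+2/9-1/18=5/12$.

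As in~\cite{GKMV}, let $T_1(k,m,n)$ be the path $(a_1,\dots,a_{k+m+n})$ with one pendant edge at each of $a_{k+1},\dots,a_{k+m}$, rooted at $s=a_1$ and $t=a_k$.
The following six two-rooted trees are among the open cases listed there.

\begin{cor}
None of $T_1(4,0,2)$, $T_1(1,1,3)$, $T_1(5,0,2)$, $T_1(2,0,5)$, $T_1(2,1,3)$, and $T_1(1,2,2)$ is inherent.
\end{cor}

\begin{proof}
Let $K$ be the component of $H-t$ that contains $a_{k+1}$.
Formula~\eqref{eq:leaf} gives the following values.
\[
\begin{array}{c|cccccc}
 & T_1(4,0,2) & T_1(1,1,3) & T_1(5,0,2) & T_1(2,0,5) & T_1(2,1,3) & T_1(1,2,2)\\ \hline
\cd(K) & 3 & 6 & 3 & 6 & 6 & 3\\
\cd(H) & 7 & 4 & 8 & 8 & 2 & -4
\end{array}
\]
In each case Theorem~\ref{th:cartan} applies with $p=3$.
\end{proof}

\section{Open questions}\label{sec:open}

With Conjecture~\ref{conj:main} refuted, we expect that Theorem~\ref{th:bonamy} accounts for all connected examples.

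\begin{conjecture}
A connected two-rooted graph is inherent only if it is a path rooted at its endpoints.
\end{conjecture}

The construction of Section~\ref{sec:cells} does not extend directly to larger trees.
A larger copy can contain both an owner and a guard of a cell while both roots lie inside that cell, and then no guard is available as $x$ or $y$.
The criterion of Section~\ref{sec:orth} says nothing when $\cd(K)$ divides $\cd(H)$.
Both obstacles occur in the following case.

\begin{question}
For $k\ge2$, is the path $P_{2k+1}$, rooted at an endpoint and at its middle vertex, non-inherent?
\end{question}

Our counterexamples contain triangles, long induced paths, and vertices of large degree.
This leaves room to extend the positive results of~\cite{CNST,GKMV}.

\begin{question}
Does Conjecture~\ref{conj:main} hold for triangle-free graphs, for $P_6$-free graphs, or for graphs of maximum degree $4$?
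\end{question}

\end{document}
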